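\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\incl}{\mathrm{incl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\F}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\ph}{\varphi}
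\newcommand{\e}{\varepsilon}
\newcommand{\x}{\times}
\newcommand{\ol}{\overline}
\DeclarePairedDelimiter{\abs}\lvert\rvert
\DeclarePairedDelimiter{\gen}\langle\rangle

\title[Transfer and idempotents over discrete $p$-toral groups]{Transfer and characteristic idempotents for fusion systems over discrete $p$-toral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend Reeh's transfer map between $p$-local Burnside rings from saturated fusion systems over finite $p$-groups to saturated fusion systems over all discrete $p$-toral groups. This class includes the fusion systems of compact Lie groups and of $p$-compact groups. We construct a double Burnside ring for a discrete $p$-toral group, prove that each saturated fusion system has a unique characteristic idempotent in it, and compute the marks and the coefficients of this idempotent. Conversely, a characteristic element forces saturation, and saturated fusion systems are classified by idempotents satisfying Frobenius reciprocity. As an application, the classifying space of every $p$-local compact group is canonically a stable retract of the $p$-completed classifying space of its Sylow subgroup, and the stable elements theorem holds in every $p$-complete cohomology theory.
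\end{abstract}
\maketitle

\section{Introduction}
Saturated fusion systems over discrete $p$-toral groups were introduced by Broto-Levi-Oliver as a common model for the $p$-local structure of finite groups, compact Lie groups, $p$-compact groups and finite loop spaces \cite{BLO2,BLO3}. A discrete $p$-toral group $S$ is an extension of a finite $p$-group by a normal subgroup $S_0\cong(\Z/p^\infty)^r$, and $r$ is called its rank. In rank zero there is a complete theory of transfer. Reeh \cite[Theorem A]{Re} proved that if $\F$ is a saturated fusion system over a finite $p$-group $S$, then averaging fixed points,
\begin{equation}\label{eqReeh}
\Phi_Q(\pi(X))=\frac1{\abs{[Q]_\F}}\sum_{Q'\in[Q]_\F}\Phi_{Q'}(X),
\end{equation}
defines a retraction $\pi\colon A(S)_{(p)}\to A(\F)_{(p)}$ of modules over the $p$-local Burnside ring of $\F$. From this he computed the characteristic idempotent of $\F$.

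In this paper we remove the assumption that $S$ is finite. There are three difficulties. The conjugacy classes in \eqref{eqReeh} can be infinite. There are infinitely many of them, so correcting an element one class at a time need not terminate. Finally, characteristic bisets, from which the theory for finite $S$ was first built, need not exist: already for $SO(3)$ every characteristic element has a negative coefficient (Example \ref{exSO3}).

To state the results, we count an infinite index as $p^\infty=0$. If a discrete $p$-toral group $K$ embeds in another one, $L$, we put
\begin{equation}\label{eqIndex}
(L:K):=\begin{cases}\abs{L/L_0}\,/\,\abs{K/K_0}&\text{if $K$ and $L$ have the same rank,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The Burnside ring $A(S)_{(p)}$, constructed in section \ref{secBurnside}, has a $\Zp$-basis consisting of the orbits $[S/P]$ with $N_SP/P$ finite. Its elements are determined by ring homomorphisms $\Phi_Q\colon A(S)_{(p)}\to\Zp$ for $Q\leq S$, where $\Phi_Q([S/P])$ counts the points of $(S/P)^Q$ that have a finite $C_SQ$-orbit. The subring $A(\F)_{(p)}$ consists of the elements whose marks $\Phi_Q$ are constant on each $\F$-conjugacy class $[Q]_\F$. For finite $S$ these are the usual notions. When $\F$ is saturated, $[Q]_\F$ is a finite union of $S$-conjugacy classes $[Q']_S$, and we write $Q^*$ for a fully normalized member of $[Q]_\F$.

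\begin{restatable}{mainthm}{thmTransfer}\label{thmA}
Let $\F$ be a saturated fusion system over a discrete $p$-toral group $S$, and put $n(Q):=(N_SQ^*:N_SQ)$. For each $X\in A(S)_{(p)}$ there is a unique element $\pi(X)\in A(\F)_{(p)}$ such that
\[\Phi_Q(\pi(X))=\frac{\sum_{[Q']_S\subseteq[Q]_\F}n(Q')\,\Phi_{Q'}(X)}{\sum_{[Q']_S\subseteq[Q]_\F}n(Q')}\qquad\text{for all }Q\leq S.\]
The map $\pi\colon A(S)_{(p)}\to A(\F)_{(p)}$ is $A(\F)_{(p)}$-linear and fixes $A(\F)_{(p)}$ pointwise. The elements $\beta_P:=\pi([S/P])$, one for each class $[P]_\F$ with $N_SP^*/P^*$ finite, form a $\Zp$-basis of $A(\F)_{(p)}$.
\end{restatable}

If $S$ is finite, then $n(Q')$ is proportional to $\abs{[Q']_S}$, and the formula becomes \eqref{eqReeh}.

The map $\pi$ is composition with an idempotent. For discrete $p$-toral groups $G$ and $H$ we define a Burnside module $A(G,H)_{(p)}$, with a basis of elements $[P,\ph]$ indexed by the conjugacy classes of pairs with $P\leq G$, $N_GP/P$ finite, and $\ph\colon P\to H$ a homomorphism. These modules are the morphisms of a category, which on finite groups is the $p$-local category of left-free bisets. An element $X$ is determined by its marks $X_Q$ for $Q\leq G$. The mark $X_Q$ is a linear combination of elements of $\Rep(Q,H)$, the set of $H$-conjugacy classes of homomorphisms $Q\to H$. Characteristic elements of $A(S,S)_{(p)}$ are defined by the Linckelmann-Webb properties (Definition \ref{dfnChar}).

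In the next statement $\Rep_\F(Q,S)$ is the set of classes of morphisms in $\F$, and $N_\ph$ is the stabilizer of $[\ph]$ in $N_SP$. The poset $\F^\bullet$ is a collection of subgroups of $S$ defined by Broto-Levi-Oliver; it consists of finitely many conjugacy classes.

\begin{restatable}{mainthm}{thmIdempotent}\label{thmB}
Every saturated fusion system $\F$ over a discrete $p$-toral group $S$ has a unique characteristic idempotent $\omega_\F\in A(S,S)_{(p)}$. Put $m(Q):=(C_SQ^*:C_SQ)$ and $k(Q):=\sum_{[\psi]\in\Rep_\F(Q,S)}m(\psi Q)$. Then
\[(\omega_\F)_Q=\frac1{k(Q)}\sum_{[\psi]\in\Rep_\F(Q,S)}m(\psi Q)\,[\psi]\qquad\text{for all }Q\leq S.\]
Only the finitely many basis elements $[P,\ph]$ with $P\in\F^\bullet$ and $\ph\in\F(P,S)$ can occur in $\omega_\F$. The coefficient of such an element is
\[\frac1{\abs{N_\ph/P}}\sum_{P\leq Q\in\F^\bullet}\frac{\mu(P,Q)}{k(Q)}\sum_{\substack{[\psi]\in\Rep_\F(Q,S)\\ [\psi|_P]=[\ph]}}m(\psi Q),\]
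where the sums are finite and $\mu$ is the M\"obius function of the poset of members of $\F^\bullet$ containing $P$.
\end{restatable}

All other characteristic elements are then described by the Burnside ring. Let $A^{\mathrm{char}}(\F)_{(p)}$ be the ring of $\F$-generated elements of $A(S,S)_{(p)}$ that are left and right $\F$-stable. Let $q$ denote composition with the homomorphism $S\to1$.

\begin{restatable}{mainthm}{thmRing}\label{thmC}
For a saturated fusion system $\F$ over a discrete $p$-toral group, $q\colon A^{\mathrm{char}}(\F)_{(p)}\to A(\F)_{(p)}$ is an isomorphism of rings.
\end{restatable}

Saturation is exactly the right hypothesis for Theorem \ref{thmB}, and the idempotents $\omega_\F$ can be recognized without reference to a fusion system. The terms in (ii) below are defined in section \ref{secSaturation}.

\begin{restatable}{mainthm}{thmSaturation}\label{thmD}
Let $S$ be a discrete $p$-toral group.
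\begin{itemize}
\item[(i)] A fusion system over $S$ is saturated if and only if it has a right characteristic element in $A(S,S)_{(p)}$. Any such element determines the fusion system.
\item[(ii)] The map $\F\mapsto\omega_\F$ is a bijection from the saturated fusion systems over $S$ to the bifree symmetric idempotents of $A(S,S)_{(p)}$ that have augmentation $1$ and satisfy Frobenius reciprocity.
\end{itemize}
\end{restatable}

The last section realizes the Burnside category in stable homotopy theory. Write $\B G:=(\Sigma^\infty_+BG)^\wedge_p$. Let $B\F$ be the classifying space of the $p$-local compact group associated to $\F$, let $\B\F:=(\Sigma^\infty_+B\F)^\wedge_p$, and let $f\colon\B S\to\B\F$ be induced by the Sylow inclusion. Smash products are $p$-completed.

\begin{restatable}{mainthm}{thmStable}\label{thmE}
Let $\F$ be a saturated fusion system over a discrete $p$-toral group $S$. There is a unique homotopy class $t\colon\B\F\to\B S$ such that $t\circ f$ is the realization of $\omega_\F$. It satisfies $f\circ t=\id$ and
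\[(\id\wedge t)\circ\Delta_{\B\F}=(f\wedge\id)\circ\Delta_{\B S}\circ t,\]
where $\Delta$ denotes the diagonal. For every $p$-complete spectrum $E$, restriction is an isomorphism $E^*(B\F)\cong\lim_{P\in\F}E^*(BP)$.
\end{restatable}

\subsection*{Earlier results on transfer for fusion systems}
For finite $S$ the theorems above are known. Theorems \ref{thmA} and \ref{thmC} and the formulas in Theorem \ref{thmB} are due to Reeh \cite{Re}, and the marks of $\omega_\F$ were found independently by Boltje-Danz \cite{BD}. Existence and uniqueness of $\omega_\F$, as well as Theorem \ref{thmE}, are due to Ragnarsson \cite{Ra1,Ra2}. Theorem \ref{thmD} is due to Puig \cite{Pu} and Ragnarsson-Stancu \cite{RS}.

For infinite $S$ the closest work is that of Gonzalez \cite{Go} and Barthel-Castellana-Heard-Valenzuela \cite{BCHV}. Gonzalez approximates a $p$-local compact group by $p$-local finite groups and deduces the stable elements theorem in mod $p$ cohomology. The authors of \cite{BCHV} point out that the transfers of the approximating systems need not be compatible. They get around this by an argument with phantom maps, and obtain a module retraction $C^*(BS;\mathbb F_p)\to C^*(B\F;\mathbb F_p)$ of cochains. The transfer in Theorem \ref{thmE} is a map of suspension spectra, is canonical, and is given by a finite formula; on the other hand we prove its linearity only up to homotopy. Theorems \ref{thmA}--\ref{thmD} do not use finite approximations of $\F$. Theorem \ref{thmE} uses Gonzalez's theorem to identify the summand split off by $\omega_\F$. To our knowledge characteristic elements have not been constructed before for general discrete $p$-toral groups.

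Several ideas in the proofs come from earlier work. Orbits with finite Weyl group, and the description of a Burnside ring by congruences, are modelled on the theory for compact Lie groups \cite{tD,LMM}. We cannot simply quote that theory, since subgroups and homomorphisms of discrete $p$-toral groups need not come from Lie groups. For finite groups our ghost morphisms are a form of the ghost ring of \cite{BD}. The correction of marks in decreasing order goes back to \cite{BLO1} and was refined in \cite{Re}. That the denominators in Theorems \ref{thmA} and \ref{thmB} are prime to $p$ comes out of our construction, but it is already contained in \cite[Lemma 2.5]{BLO3} and its proof.

\subsection*{Outline}
Section \ref{secFusion} proves some finiteness properties of discrete $p$-toral groups and recalls fusion systems over them. Section \ref{secBurnside} constructs the Burnside modules and characterizes their elements in terms of marks. Section \ref{secIdempotent} contains the main argument and proves Theorem \ref{thmB}. Theorems \ref{thmA} and \ref{thmC} follow in section \ref{secRing}, Theorem \ref{thmD} in section \ref{secSaturation}, and Theorem \ref{thmE} in section \ref{secStable}.

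\section{Fusion systems over discrete $p$-toral groups}\label{secFusion}
We use the following facts from \cite[\S1]{BLO2}. Discrete $p$-toral groups are countable and locally finite, and satisfy the descending chain condition on subgroups. Their subgroups and quotients are discrete $p$-toral. The identity component $G_0$ is divisible and is the smallest subgroup of finite index in $G$, and homomorphisms preserve identity components. The order $\abs G$ is the pair (rank of $G$, $\abs{G/G_0}$), ordered lexicographically. If $P<G$, then $\abs P<\abs G$ and $P<N_GP$.

We use the symbol $(L:K)$ of \eqref{eqIndex} whenever $\abs K\leq\abs L$. It satisfies $(M:K)=(M:L)(L:K)$. For $K\leq L$ it is the index if the index is finite, and $0$ otherwise. We write $c_g(x)=gxg^{-1}$, $W_GQ=N_GQ/Q$ and $C^0_GQ=(C_GQ)_0$. The letters $G,H,K,S$ always denote discrete $p$-toral groups.

\begin{lem}\label{lemFinite}
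Let $P,Q\leq G$.
\begin{itemize}
\item[(i)] For each $U\leq G_0$, the subgroups $R\leq G$ with $R\cap G_0=U$ lie in finitely many conjugacy classes.
\item[(ii)] $Q\,C^0_GQ$ has finite index in $N_GQ$. In particular $\Out_G(Q)$ is finite.
\item[(iii)] $(G/P)^Q$ is a finite union of $C^0_GQ$-orbits.
\end{itemize}
\end{lem}
\begin{proof}
If a finite group $\Gamma$ acts on an abelian discrete $p$-toral group $M$, then $H^1(\Gamma;M)$ is finite, because it is a subquotient of $M^{\abs\Gamma}$ of finite exponent.

(i) There are finitely many possibilities for $L=RG_0$. For each of them $U$ is normal in $L$, and $R/U$ is a complement to $G_0/U$ in $L/U$. The conjugacy classes of complements are counted by $H^1(L/G_0;G_0/U)$.

(ii) Put $U=Q\cap G_0$. Sending $a$ to the cocycle $g\mapsto aga^{-1}g^{-1}$ defines a homomorphism from the divisible group $(N_GQ)_0$ to the finite group $H^1(Q/U;U)$. It is trivial, so $(N_GQ)_0\leq U\,C_GQ$.

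(iii) The subgroups $x^{-1}Qx\leq P$ with $xP\in(G/P)^Q$ have only finitely many different intersections with $P_0$, since $Q\cap G_0$ has finitely many conjugates. By (i) they lie in finitely many $P$-conjugacy classes. Hence $(G/P)^Q$ has finitely many $N_GQ$-orbits. Now apply (ii).
\end{proof}

\begin{dfn}
A \emph{bounded family} in $G$ is a set $\CC$ of subgroups that contains $G$, is closed under conjugation and intersection, and consists of finitely many conjugacy classes. Given $\CC$, we write $\ol Q$ for the smallest member of $\CC$ containing $Q$.
\end{dfn}

Chains in $\CC$ have bounded length. So if $Q$ is the union of an increasing sequence $Q_1\leq Q_2\leq\dotsb$, then $\ol{Q_i}=\ol Q$ for large $i$.

\begin{lem}\label{lemBounded}
Every finite set of subgroups of $G$ lies in a bounded family, and hence so does every finite union of bounded families. If $\ph\colon K\to G$ is a homomorphism and $\CC$ is a bounded family in $G$, then $\ph^{-1}\CC:=\{\ph^{-1}R\mid R\in\CC\}$ is a bounded family in $K$.
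\end{lem}
\begin{proof}
Given $P_1,\dots,P_l\leq G$, let $\mathcal U$ consist of $G_0$ and all intersections of conjugates of the groups $P_i\cap G_0$. This set is finite, so $\{R\mid R\cap G_0\in\mathcal U\}$ is a bounded family by Lemma \ref{lemFinite}(i). The same lemma gives the last claim, because $\ph^{-1}R\cap K_0=\ph^{-1}(R\cap G_0)\cap K_0$ takes finitely many values for $R\in\CC$.
\end{proof}

A \emph{fusion system} $\F$ over $S$ is a category with the subgroups of $S$ as objects and injective homomorphisms as morphisms, such that all conjugations by elements of $S$ are morphisms, and every morphism is an isomorphism of $\F$ followed by an inclusion. We write $\F(P,Q)$ for the morphism sets. For $Q\leq G$ and any homomorphism $\psi\colon Q\to H$, put
\[N_\psi:=\{g\in N_GQ\mid[\psi c_g]=[\psi]\text{ in }\Rep(Q,H)\}.\]
For morphisms of $\F$ we take $G=H=S$.

A subgroup $Q\leq S$ is \emph{fully automized} if the index of $\Aut_S(Q)$ in $\Aut_\F(Q)$ is finite and prime to $p$. It is \emph{receptive} if every $\ph\in\F(P,S)$ with image $Q$ extends to a morphism in $\F(N_\ph,S)$. It is \emph{fully normalized} if $\abs{N_SQ}$ is maximal within $[Q]_\F$. We use saturation in the form given in \cite[Corollary 1.8]{BLO3}.

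\begin{dfn}\label{dfnSaturated}
$\F$ is \emph{saturated} if the following hold.
\begin{itemize}
\item[(i)] Every subgroup of $S$ is $\F$-conjugate to one that is fully automized and receptive.
\item[(ii)] If $P\leq S$ is the union of subgroups $P_1\leq P_2\leq\dotsb$, and a homomorphism $\ph\colon P\to S$ restricts to a morphism of $\F$ on each $P_i$, then $\ph\in\F(P,S)$.
\end{itemize}
\end{dfn}

\begin{prop}[Broto-Levi-Oliver]\label{propBLO}
Let $\F$ be a saturated fusion system over $S$, and let $Q\leq S$.
\begin{itemize}
\item[(i)] $\Rep_\F(Q,S)$ is finite.
\item[(ii)] A fully normalized $Q^*\in[Q]_\F$ is fully automized and receptive, and some morphism in $\F(N_SQ,N_SQ^*)$ sends $Q$ to $Q^*$.
\item[(iii)] There is an inclusion-preserving functor $P\mapsto P^\bullet$ from $\F$ to itself with $P\leq P^\bullet=(P^\bullet)^\bullet$, such that $\F^\bullet:=\{P^\bullet\mid P\leq S\}$ contains finitely many $S$-conjugacy classes. For $\ph\in\F(P,Q)$, the morphism $\ph^\bullet$ is the unique extension of $\ph$ in $\F(P^\bullet,Q^\bullet)$.
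\end{itemize}
\end{prop}
Part (i) is \cite[Lemma 2.5]{BLO2}, part (ii) is in \cite[Definition 1.4 and Lemma 1.7]{BLO3}, and part (iii) is \cite[Lemma 3.2 and Proposition 3.3]{BLO2}.

By (ii), $C_SQ$ embeds in $C_SQ^*$. So the integers $n(Q)$ and $m(Q)$ of the introduction are defined and independent of the choice of $Q^*$. By (iii), $\F^\bullet$ is a bounded family with $\ol Q=Q^\bullet$. The uniqueness in (iii), applied to conjugation by elements of $C_SQ$, gives
\begin{equation}\label{eqBullet}
C_S(Q^\bullet)=C_SQ.
\end{equation}

\section{Burnside modules for discrete $p$-toral groups}\label{secBurnside}
Composites of transitive bisets can have infinitely many orbits when the groups are infinite. We therefore define composition on the level of marks, and then prove that finite combinations of the elements $[P,\ph]$ are closed under it.

\subsection{Ghost morphisms and transfers}
Let $\Q\Rep(K,H)$ be the vector space with basis $\Rep(K,H)$. For an element $\xi$ of it, $\gen{\xi,\psi}$ denotes the coefficient of $[\psi]$ and $\deg\xi$ the sum of all coefficients. Restriction and precomposition are extended linearly.

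\begin{dfn}
A \emph{ghost morphism} $X\colon G\to H$ is a family of \emph{marks} $X_Q\in\Q\Rep(Q,H)$, for $Q\leq G$, such that $X_{gQg^{-1}}\circ c_g=X_Q$ for all $g\in G$. It is \emph{determined by} a bounded family $\CC$ if $X_Q=X_{\ol Q}|_Q$ for all $Q$.
\end{dfn}

If $X$ is determined by $\CC$, it is determined by every larger bounded family.

For a homomorphism $\alpha\colon K\to G$ put $X[\alpha]:=X_{\alpha K}\circ\alpha$. This gives linear maps $\Q\Rep(K,G)\to\Q\Rep(K,H)$ that commute with precomposition by surjections $K'\to K$. Conversely, every such system of linear maps comes from a unique ghost morphism. We compose ghost morphisms by composing these linear maps.

A homomorphism $\ph\colon G\to H$ gives the ghost morphism $[\alpha]\mapsto[\ph\alpha]$, also denoted $\ph$. An injective homomorphism $\ph\colon P\to G$ gives in addition a ghost morphism $\ph^!\colon G\to P$, defined for $\xi\in\Q\Rep(K,G)$ and $\gamma\colon K\to P$ by
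\begin{equation}\label{eqShriek}
\gen{\ph^!\xi,\gamma}:=\bigl(C_G(\ph\gamma K):C_P(\gamma K)\bigr)\cdot\gen{\xi,\ph\gamma}.
\end{equation}
Only finitely many of these coefficients are non-zero, by Lemma \ref{lemFinite}(iii). We have $(\ph\psi)^!=\psi^!\circ\ph^!$, and $\ph^!=\ph^{-1}$ if $\ph$ is an isomorphism. For the inclusion $\incl_P\colon P\to G$ we write $\tr_P^G:=\incl_P^!$.

\begin{dfn}
For $P\leq G$ and a homomorphism $\ph\colon P\to H$, put $[P,\ph]:=\ph\circ\tr_P^G$. The \emph{Burnside module} $A(G,H)_{(p)}$ is the $\Zp$-span of these ghost morphisms.
\end{dfn}

The element $[P,\ph]$ is unchanged when the pair is conjugated by elements of $G$ and $H$. To find its marks, note that $xP\mapsto[c_{x^{-1}}|_Q]$ identifies the $C_GQ$-orbits of $(G/P)^Q$ with the classes $[\gamma]\in\Rep(Q,P)$ lying over $[\incl_Q]$. The length of the orbit is the index of $C_P(\gamma Q)$ in $C_G(\gamma Q)$, and it is finite exactly when $C_G^0Q$ acts trivially on the orbit. Hence we get the finite sum
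\begin{equation}\label{eqMarks}
[P,\ph]_Q=\sum_{xP\in(G/P)^{Q\,C^0_GQ}}[\ph\circ c_{x^{-1}}|_Q].
\end{equation}
In particular $[P,\ph]_Q=0$ unless $Q$ is subconjugate to $P$. The group $W_GP$ acts freely on the finite index set, so $[P,\ph]=0$ if $W_GP$ is infinite. If $W_GP$ is finite, then $C_G^0P\leq P$ and
\begin{equation}\label{eqTop}
[P,\ph]_P=\abs{N_\ph/P}\cdot\bigl(\text{the sum of the $N_GP$-orbit of $[\ph]$}\bigr).
\end{equation}

\begin{lem}\label{lemDetermined}
$[P,\ph]$ is determined by every bounded family containing $P$. Hence every element of $A(G,H)_{(p)}$ is determined by some bounded family.
\end{lem}
\begin{proof}
All stabilizers of $G/P$ lie in the family, so $Y:=(G/P)^Q$ equals $(G/P)^{\ol Q}$. Put $T=C_G^0Q$ and $T'=C_G^0\ol Q\leq T$. The set $Y^{T'}$ is finite by Lemma \ref{lemFinite}(iii), and it is $T$-invariant because $T$ is abelian. A divisible group acts trivially on a finite set, so $Y^{T'}=Y^T$. Now use \eqref{eqMarks} and Lemma \ref{lemBounded}.
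\end{proof}

\begin{lem}\label{lemDetect}
If $X\in A(G,H)_{(p)}$ has $X_Q=0$ for all finite $Q\leq G$, then $X=0$.
\end{lem}
\begin{proof}
Write an arbitrary $Q\leq G$ as an increasing union of finite groups $Q_i$. By Lemma \ref{lemDetermined}, $X_Q|_{Q_i}=X_{Q_i}=0$ for large $i$. It suffices to show that distinct classes $[\psi],[\psi']\in\Rep(Q,H)$ remain distinct on $Q_i$ for large $i$. If they do not, the sets $\{h\in H\mid c_h\psi|_{Q_i}=\psi'|_{Q_i}\}$ form a decreasing sequence of cosets of the groups $C_H(\psi Q_i)$. The sequence stabilizes, so its intersection is non-empty and $[\psi]=[\psi']$.
\end{proof}

\subsection{Congruences between marks}
The next lemma replaces an infinite set of fixed points by a finite set with $p$-adically close marks.

\begin{lem}\label{lemApprox}
Let $X=[P,\ph]\in A(G,H)_{(p)}$, let $\psi\colon Q\to H$ with $Q\leq G$, and let $Q\leq V\leq N_\psi$ with $V/Q$ finite. For each $l\geq1$ there is a finite $V/Q$-set $Z$ such that
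\[\abs{Z^U}\equiv\gen{X_U|_Q,\psi}\pmod{p^l}\qquad\text{for all }Q\leq U\leq V.\]
\end{lem}
\begin{proof}
Let $Y$ be the set of $xP\in(G/P)^Q$ with $[\ph c_{x^{-1}}|_Q]=[\psi]$. It is invariant under $V$ and under $T:=C_G^0Q$. For $Q\leq U\leq V$ put $T_U:=C_G^0U\leq T$. By Lemma \ref{lemFinite}(iii), $Y^U$ is a finite union of $T_U$-orbits, each of which is a point or infinite. By \eqref{eqMarks}, the number of one-point orbits is $\gen{X_U|_Q,\psi}$.

Choose a finite $V$-invariant subset $Y'\subseteq Y$ containing these one-point orbits for all $U$. Let $T[j]$ be the $p^j$-torsion subgroup of $T$, and put $Z:=T[j]\cdot Y'$. This set is finite and $V$-invariant, and $T_U[j]$ acts on $Z^U$. As $T_U$ is abelian, the points in the infinite $T_U$-orbits of $Y^U$ have only finitely many different stabilizers in $T_U$, all of infinite index. So for large $j$ the $T_U[j]$-orbits of all these points have length divisible by $p^l$. Choose $j$ large enough for each of the finitely many $U$.
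\end{proof}

\begin{cor}\label{corCongruences}
Let $X\in A(G,H)_{(p)}$, let $\psi\colon Q\to H$ with $Q\leq G$, and let $Q\leq V\leq N_\psi$. If $V/Q$ is finite, then
\begin{equation}\label{eqCong}
\sum_{vQ\in V/Q}\gen{X_{\gen vQ}|_Q,\psi}\in\abs{V/Q}\,\Zp.
\end{equation}
Whether or not $V/Q$ is finite,
\begin{equation}\label{eqModp}
\gen{X_V|_Q,\psi}\equiv\gen{X_Q,\psi}\pmod p.
\end{equation}
In particular $\deg X_V\equiv\deg X_1\pmod p$ for all $V\leq G$.
\end{cor}
\begin{proof}
By linearity we may assume $X=[P,\ph]$. For finite $V/Q$, apply to the set $Z$ of Lemma \ref{lemApprox} the Cauchy-Frobenius orbit count and the congruence $\abs{Z^V}\equiv\abs Z\pmod p$. For general $V$, Lemma \ref{lemDetermined} provides $Q\leq V'\leq V$ with $V'/Q$ finite and $X_{V'}=X_V|_{V'}$, which reduces \eqref{eqModp} to the finite case. The last claim is the case $Q=1$.
\end{proof}

For $Q\leq G$, call $\xi\in\Q\Rep(Q,H)$ a \emph{norm} if it is $N_GQ$-invariant and $\gen{\xi,\psi}\in(N_\psi:Q)\Zp$ for all $\psi$.

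\begin{lem}\label{lemNorm}
Let $Q\leq G$.
\begin{itemize}
\item[(i)] If a ghost morphism $X\colon G\to H$ satisfies the congruences \eqref{eqCong} and $X_V=0$ for all $V>Q$, then $X_Q$ is a norm.
\item[(ii)] Every norm $\xi$ is the mark at $Q$ of a $\Zp$-combination of elements $[Q,\psi]$ with $\gen{\xi,\psi}\neq0$. Moreover $\deg\xi\in(N_GQ:Q)\Zp$.
\end{itemize}
\end{lem}
\begin{proof}
(i) By \eqref{eqCong}, $\gen{X_Q,\psi}$ lies in $\Zp$ and is divisible by the order of each finite subgroup of $N_\psi/Q$. If $N_\psi/Q$ is infinite, these orders are unbounded powers of $p$, and the coefficient is $0$.

(ii) We may assume $\xi\neq0$. If $\gen{\xi,\psi}\neq0$, then $N_\psi/Q$ is finite. The $N_GQ$-orbit of $[\psi]$ is finite too, since it lies in the support of $\xi$. So $W_GQ$ is finite, and both claims follow from \eqref{eqTop}.
\end{proof}

\begin{prop}\label{propImage}\leavevmode
\begin{itemize}
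\item[(i)] A ghost morphism $X\colon G\to H$ lies in $A(G,H)_{(p)}$ if and only if it is determined by a bounded family and satisfies all the congruences \eqref{eqCong}.
\item[(ii)] The elements $[P,\ph]$ with $W_GP$ finite, one for each conjugacy class of pairs, form a $\Zp$-basis of $A(G,H)_{(p)}$.
\item[(iii)] If $X\in A(G,H)_{(p)}$ is determined by $\CC$, then only basis elements $[P,\ph]$ with $P\in\CC$ occur in $X$. For such a basis element the poset $\{Q\in\CC\mid Q\geq P\}$ is finite. If $\mu$ is its M\"obius function, the coefficient of $[P,\ph]$ in $X$ is
\[\frac1{\abs{N_\ph/P}}\sum_{P\leq Q\in\CC}\mu(P,Q)\gen{X_Q|_P,\ph}.\]
\end{itemize}
\end{prop}
\begin{proof}
We have seen that the conditions in (i) are necessary. Suppose they hold, with family $\CC$, and list the conjugacy classes in $\CC$ by non-increasing order. Assume that $X$ vanishes on the classes preceding that of $Q\in\CC$. For $V>Q$ we have $\abs{\ol V}>\abs Q$, so $X_V=X_{\ol V}|_V=0$. By Lemma \ref{lemNorm} we can subtract a combination of elements $[Q,\psi]$ to make $X_Q=0$. This preserves both conditions, with the same family, and it does not change the marks on the preceding classes. After finitely many steps we reach $0$. This proves (i) and, given (ii), the first claim of (iii).

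The elements in (ii) span. In a non-trivial linear relation between them, take a subgroup $P$ of maximal order that occurs. Then \eqref{eqTop} shows that the mark at $P$ is non-zero, a contradiction.

For the rest of (iii), we have $C_G^0P\leq P$, so each set $(G/R)^P$ is finite by Lemma \ref{lemFinite}(iii). Hence $P$ lies in finitely many conjugates of each $R\in\CC$. By linearity it suffices to check the formula for a basis element $X=[R,\rho]$ with $R\in\CC$. For $Q\geq P$ we have $C_G^0Q\leq Q$, so $X_Q|_P$ is the sum of $[\rho c_{x^{-1}}|_P]$ over all $xR$ with $xRx^{-1}\geq Q$. In $\sum_Q\mu(P,Q)X_Q|_P$ only the cosets with $xRx^{-1}=P$ survive. The formula now follows from \eqref{eqTop}.
\end{proof}

\begin{cor}\label{corCategory}
Composition of ghost morphisms restricts to a map
\[A(H,K)_{(p)}\x A(G,H)_{(p)}\to A(G,K)_{(p)}.\]
\end{cor}
\begin{proof}
Transfers are transitive, so it suffices to prove that $X\circ\ph\in A(G,K)_{(p)}$ when $X\in A(H,K)_{(p)}$ and $\ph\colon G\to H$ is a homomorphism. The marks are $(X\circ\ph)_Q=X_{\ph Q}\circ\ph|_Q$, and we use Proposition \ref{propImage}(i).

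Let $X$ be determined by $\CC$. The closure of $Q$ in $\ph^{-1}\CC$ is $\ol Q=\ph^{-1}(\ol{\ph Q})$. Thus $\ph Q\leq\ph\ol Q\leq\ol{\ph Q}$, and so $X_{\ph Q}=X_{\ph\ol Q}|_{\ph Q}$. Hence $X\circ\ph$ is determined by $\ph^{-1}\CC$.

Consider the sum \eqref{eqCong} for $X\circ\ph$. It is zero unless $\psi=\psi'\circ\ph|_Q$ for some $\psi'\colon\ph Q\to K$. In that case $\ph V\leq N_{\psi'}$, and the sum equals the corresponding sum for $X$, $\psi'$ and $\ph V/\ph Q$, multiplied by the order of the kernel of $V/Q\to\ph V/\ph Q$. So it lies in $\abs{V/Q}\Zp$.
\end{proof}

\begin{rmk}\label{rmkFinite}
For finite groups this is the usual category of left-free bisets. To see this, let $X$ be a finite biset with a free left $H$-action and a right $G$-action, and let $\alpha\colon K\to G$ with $K$ finite. Restrict the right action along $\alpha$ and decompose the result into orbits $H\x_{L,\gamma}K$, where $L\leq K$ and $\gamma\colon L\to H$. Let $X[\alpha]$ be the sum of the classes $[\gamma]$ over the orbits with $L=K$. Composing on the left with another biset never turns an orbit with $L<K$ into one with $L=K$, so this construction respects composition. It sends $H\x_{P,\ph}G$ to $[P,\ph]$ by \eqref{eqMarks}, and so matches the bases. The number of points of $X$ fixed by the graph of $\psi\colon Q\to H$ is $\abs{C_H(\psi Q)}\gen{X_Q,\psi}$.
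\end{rmk}

Since $\Rep(K,G\x G')=\Rep(K,G)\x\Rep(K,G')$, the tensor product of linear maps defines a product $X\x X'$ of ghost morphisms. By \eqref{eqShriek} we have $[P,\ph]\x[P',\ph']=[P\x P',\ph\x\ph']$.

\subsection{The Burnside ring}
Put $A(G)_{(p)}:=A(G,1)_{(p)}$. The marks of an element $X$ are now numbers $\Phi_Q(X)\in\Zp$. We write $[G/P]$ for the composite of $\tr_P^G$ with $P\to1$. By \eqref{eqMarks} its marks are those described in the introduction.

Let $q\colon A(G,H)_{(p)}\to A(G)_{(p)}$ be composition with $H\to1$, so that $\Phi_Q(qX)=\deg X_Q$. The \emph{augmentation} of $X$ is $\e(X):=\deg X_1$. Let $\iota\colon A(G)_{(p)}\to A(G,G)_{(p)}$ be the linear map $[G/P]\mapsto[P,\incl_P]$. By \eqref{eqMarks},
\begin{equation}\label{eqIota}
\iota(X)[\alpha]=\Phi_{\alpha K}(X)\,[\alpha]\qquad\text{for }\alpha\colon K\to G.
\end{equation}
The element $XY:=X\circ\iota(Y)$ therefore has marks $\Phi_Q(X)\Phi_Q(Y)$. This product makes $A(G)_{(p)}$ a commutative ring with identity $[G/G]$.

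\section{The characteristic idempotent}\label{secIdempotent}
\begin{dfn}\label{dfnChar}
Let $\F$ be a fusion system over $S$. A ghost morphism $X$ with source $S$ is \emph{right $\F$-stable} if $X\circ\ph=X\circ\incl_P$ for all $P\leq S$ and $\ph\in\F(P,S)$. One with target $S$ is \emph{left $\F$-stable} if $\ph^!\circ X=\tr_P^S\circ X$ for all such $\ph$.

An element $X\in A(S,S)_{(p)}$ is \emph{$\F$-generated} if it is a combination of elements $[P,\ph]$ with $\ph\in\F(P,S)$. It is \emph{right characteristic} if it is $\F$-generated, right $\F$-stable, and $\e(X)$ is a unit in $\Zp$. It is \emph{characteristic} if it is also left $\F$-stable.
\end{dfn}

By \eqref{eqMarks} and Proposition \ref{propImage}(iii), $X$ is $\F$-generated if and only if each $X_Q$ is supported on $\Rep_\F(Q,S)$.

\subsection{The construction of the characteristic idempotent}
For the rest of this section $\F$ is saturated. The positive integer $k(Q)$ of Theorem \ref{thmB} depends only on $[Q]_\F$. Define a ghost morphism $\omega\colon S\to S$ by
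\[\omega_Q:=\frac1{k(Q)}\sum_{[\psi]\in\Rep_\F(Q,S)}m(\psi Q)\,[\psi].\]
Note that $\deg\omega_Q=1$. The formal properties of $\omega$ are easy to check. The main point is to show that it lies in $A(S,S)_{(p)}$.

\begin{lem}\label{lemOmega}
The ghost morphism $\omega$ is idempotent, left and right $\F$-stable, and determined by $\F^\bullet$.
\end{lem}
\begin{proof}
For $\ph\in\F(Q,S)$, precomposition with $\ph$ is a bijection $\Rep_\F(\ph Q,S)\to\Rep_\F(Q,S)$ that preserves images. So $\omega[\ph]=\omega_Q$. This gives right stability, and also $\omega(\omega_Q)=(\deg\omega_Q)\,\omega_Q=\omega_Q$.

Let $\ph\in\F(P,S)$ and let $\gamma\colon Q\to P$ be a homomorphism. Then $\ph\gamma$ lies in $\F$ if and only if $\gamma$ does. If $\gamma$ is not in $\F$, then $\gen{\ph^!\omega_Q,\gamma}=0$. Otherwise \eqref{eqShriek} gives
\[\gen{\ph^!\omega_Q,\gamma}=\bigl(C_S(\ph\gamma Q):C_P(\gamma Q)\bigr)\frac{\bigl(C_SQ^*:C_S(\ph\gamma Q)\bigr)}{k(Q)}=\frac{\bigl(C_SQ^*:C_P(\gamma Q)\bigr)}{k(Q)}.\]
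This is independent of $\ph$, so $\omega$ is left stable.

By Proposition \ref{propBLO}(iii), restriction is a bijection $\Rep_\F(Q^\bullet,S)\to\Rep_\F(Q,S)$, and $\psi^\bullet(Q^\bullet)=(\psi Q)^\bullet$. By \eqref{eqBullet} this bijection preserves the centralizers of the images. So it preserves the numbers $m$, and $\omega_{Q^\bullet}|_Q=\omega_Q$.
\end{proof}

\begin{lem}\label{lemStep}
Let $Q<S$, and let $X\in A(S,S)_{(p)}$ be $\F$-generated with $X_V=\omega_V$ for all $V>Q$. Then $X_Q-\omega_Q$ is a norm.
\end{lem}
\begin{proof}
By Proposition \ref{propBLO}(ii) there is $\rho\in\F(Q,S)$ with image $Q^*$ and $\rho\Aut_S(Q)\rho^{-1}\leq\Aut_S(Q^*)$. Put $a:=\gen{X_Q,\rho}\in\Zp$. We first show that
\[\xi:=X_Q-a\,k(Q)\,\omega_Q\]
is a norm. It is $N_SQ$-invariant and supported on $\Rep_\F(Q,S)$.

Let $\psi\in\F(Q,S)$, and put
\[N:=\{y\in N_S(\psi Q)\mid\psi^{-1}c_y\psi\in\Aut_S(Q)\}.\]
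This group contains $\psi Q$ and $C_S(\psi Q)$. The isomorphism $\rho\psi^{-1}\colon\psi Q\to Q^*$ conjugates $\Aut_N(\psi Q)$ into $\Aut_S(Q^*)$. As $Q^*$ is receptive, it extends to some $\ph\in\F(N,S)$. Consider
\[Z:=(\tr_N^S-\ph^!)\circ X.\]
Since $\ph^!=[\ph N,\ph^{-1}]$, Corollary \ref{corCategory} gives $Z\in A(S,N)_{(p)}$. For $V>Q$ we have $Z_V=(\tr_N^S-\ph^!)(\omega_V)=0$ by left stability of $\omega$. So $Z_Q$ is a norm by Lemma \ref{lemNorm}(i).

Let $\gamma\colon Q\to N$ be $\psi$ with its target restricted. If $g\in N_SQ$ and $y\in S$ satisfy $\psi c_g=c_y\psi$, then $y\in N$. Hence $N_\gamma=N_\psi$. Moreover $\ph\gamma=\rho$ and $C_N(\gamma Q)=C_S(\psi Q)$. So \eqref{eqShriek} gives
\[\gen{Z_Q,\gamma}=\gen{X_Q,\psi}-m(\psi Q)\gen{X_Q,\rho}=\gen{\xi,\psi}.\]
Therefore $\gen{\xi,\psi}\in(N_\psi:Q)\Zp$, and $\xi$ is a norm.

Put $d:=(N_SQ:Q)$. As $Q<N_SQ$, the number $d$ is either $0$ or a positive power of $p$. By Lemma \ref{lemNorm}(ii),
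\[\deg X_Q-a\,k(Q)=\deg\xi\in d\Zp.\]
The element $qX-[S/S]$ of $A(S)_{(p)}$ has mark $0$ at every $V>Q$, so Lemma \ref{lemNorm}(i) gives $\deg X_Q-1\in d\Zp$. Thus $a\,k(Q)-1\in d\Zp\subseteq p\Zp$. In particular $k(Q)$ is prime to $p$, and $\omega_Q$ has coefficients in $\Zp$. Finally,
\[X_Q-\omega_Q=\xi+(a\,k(Q)-1)\,\omega_Q.\]
The last summand is a norm, because it is $N_SQ$-invariant and $d$ is a multiple of every $(N_\psi:Q)$.
\end{proof}

\begin{prop}\label{propExists}
$\omega$ lies in $A(S,S)_{(p)}$ and is a characteristic idempotent for $\F$.
\end{prop}
\begin{proof}
Let $Q_1=S,Q_2,\dots,Q_l$ represent the $S$-conjugacy classes in $\F^\bullet$, listed by non-increasing order. We construct a $\Zp$-combination $X^{(j)}$ of elements $[Q_i,\psi]$, with $i\leq j$ and $\psi$ in $\F$, whose marks agree with those of $\omega$ at $Q_1,\dots,Q_j$.

As $S$ is fully automized, $\Out_\F(S)$ is finite of order prime to $p$. We let $X^{(1)}$ be the average of the elements $[S,\psi]$ over $[\psi]\in\Out_\F(S)$.

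Suppose $X=X^{(j-1)}$ has been constructed, and put $Q=Q_j$. Both $X$ and $\omega$ are determined by $\F^\bullet$. For $V>Q$ the group $V^\bullet$ is conjugate to some $Q_i$ with $i<j$, so $X_V=\omega_V$. By Lemmas \ref{lemStep} and \ref{lemNorm}(ii), $X_Q-\omega_Q=Y_Q$ for a $\Zp$-combination $Y$ of elements $[Q,\psi]$ with $\psi\in\F(Q,S)$. The marks of $Y$ vanish at $Q_1,\dots,Q_{j-1}$, so we can take $X^{(j)}:=X-Y$.

Now $X^{(l)}$ and $\omega$ agree on $\F^\bullet$ and are determined by it, so they are equal. Thus $\omega$ is an $\F$-generated element of $A(S,S)_{(p)}$ with $\e(\omega)=1$. Lemma \ref{lemOmega} gives the remaining properties.
\end{proof}

\subsection{The action of the characteristic idempotent}
Composition with $\omega$ on either side is a projection onto the stable elements.

\begin{lem}\label{lemAction}
An element $X\in A(S,H)_{(p)}$ is right $\F$-stable if and only if $X\circ\omega=X$. An element $X\in A(G,S)_{(p)}$ is left $\F$-stable if and only if $\omega\circ X=X$.
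\end{lem}
\begin{proof}
The equations imply stability because $\omega$ is stable. If $X$ is right stable, then $X[\psi]=X_Q$ for all $\psi\in\F(Q,S)$, and so $X(\omega_Q)=X_Q$.

Let $X$ be left stable, and let $K\leq G$. Partition $\Rep(K,S)$ into blocks $\{[\psi\alpha]\mid\psi\in\F(R,S)\}$, where $\alpha\colon K\to S$ has fully normalized image $R$. For $\psi\in\F(R,S)$, the isomorphism $\psi^{-1}\colon\psi R\to R$ extends to a morphism $\ph$ of $\F$ on $N:=\psi R\cdot C_S(\psi R)$. Comparing the coefficients of $\psi\alpha\colon K\to N$ in $\tr_N^SX_K=\ph^!X_K$ gives
\[\gen{X_K,\psi\alpha}=m(\psi R)\gen{X_K,\alpha}.\]
So the part of $X_K$ supported on the block of $\alpha$ is a multiple of $\omega[\alpha]$. Since $\omega$ is idempotent, $\omega(X_K)=X_K$.
\end{proof}

If $X\in A(S,S)_{(p)}$ is $\F$-generated and left $\F$-stable, the lemma gives
\begin{equation}\label{eqProportional}
X_Q=\omega(X_Q)=(\deg X_Q)\,\omega_Q.
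\end{equation}

\thmIdempotent*
\begin{proof}[Proof of Theorem \ref{thmB}]
Proposition \ref{propExists} gives existence, with the stated marks. Let $X$ be any characteristic idempotent. Then $X_Q=X(X_Q)=(\deg X_Q)X_Q$, since $X$ is $\F$-generated and right stable. By Corollary \ref{corCongruences}, $\deg X_Q\equiv\e(X)\not\equiv0\pmod p$. So $X_Q\neq0$ and $\deg X_Q=1$. Now \eqref{eqProportional} gives $X=\omega$.

The statements about coefficients follow from Lemma \ref{lemOmega} and Proposition \ref{propImage}(iii). The set of basis elements in question is finite by Proposition \ref{propBLO}.
\end{proof}

\begin{ex}\label{exSO3}
Let $p=2$ and $S=T\rtimes R$, where $T=\Z/2^\infty$ and the group $R$ of order $2$ acts by inversion. Let $Z\leq T$ have order $2$, and put $V=Z\x R$. The fusion system $\F$ of $SO(3)$ is generated by conjugation in $S$ and an automorphism $\sigma$ of $V$ of order $3$. Let $\zeta\colon R\to Z$ be the isomorphism, and write $i$ for all inclusions.

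Since $C_SR=V$ is finite and $C_SZ=S$, we have $m(R)=0$. Theorem \ref{thmB} gives
\[(\omega_\F)_R=[\zeta],\qquad(\omega_\F)_V=\tfrac13\bigl([i]+[\sigma]+[\sigma^2]\bigr),\]
and $(\omega_\F)_Q=[i]$ if $Q$ is not $S$-conjugate to $R$ or $V$. Comparing with \eqref{eqMarks}, we find
\[\omega_\F=[S,i]+\tfrac13\bigl([V,\sigma]-[V,i]\bigr)+\tfrac13\bigl([R,\zeta]-[R,i]\bigr).\]
By \eqref{eqProportional}, every characteristic element $X$ has $\gen{X_R,i}=0$, while the coefficient of $[S,i]$ in $X$ is $\deg X_S\neq0$. The marks of basis elements have non-negative coefficients, and $[S,i]_R=[i]$. So $X$ must have coefficients of both signs. For finite $S$, in contrast, there is always a characteristic element with non-negative coefficients \cite[Proposition 5.5]{BLO1}.
\end{ex}

\section{The $p$-localized Burnside ring of a fusion system}\label{secRing}
An element $X\in A(S)_{(p)}=A(S,1)_{(p)}$ is right $\F$-stable exactly when $\Phi_Q(X)$ depends only on $[Q]_\F$. So $A(\F)_{(p)}$ is the set of right $\F$-stable elements, and we can project onto it with $\omega_\F$.

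\thmTransfer*
\begin{proof}[Proof of Theorem \ref{thmA}]
Put $\pi(X):=X\circ\omega_\F$. By Corollary \ref{corCategory} and Lemma \ref{lemAction}, $\pi$ is a retraction of $A(S)_{(p)}$ onto $A(\F)_{(p)}$. Its marks are
\[\Phi_Q(\pi(X))=\frac1{k(Q)}\sum_{[\psi]\in\Rep_\F(Q,S)}m(\psi Q)\,\Phi_{\psi Q}(X).\]
For $Q'\in[Q]_\F$, the number of classes $[\psi]$ with $\psi Q\in[Q']_S$ is $\abs{\Out_\F(Q)}/\abs{\Out_S(Q')}$. So $\Phi_Q(\pi(X))$ is a weighted mean of the numbers $\Phi_{Q'}(X)$, with weights proportional to $m(Q')/\abs{\Out_S(Q')}$.

Embed $N_SQ'$ in $N_SQ^*$ by a morphism sending $Q'$ to $Q^*$. The image of $C_SQ'$ contains the centre $Q^*\cap C_SQ^*$ of $Q^*$, so $(Q^*C_SQ^*:Q'C_SQ')=m(Q')$. Computing $(N_SQ^*:Q'C_SQ')$ in two ways gives
\[n(Q')\,\abs{\Out_S(Q')}=\abs{\Out_S(Q^*)}\,m(Q').\]
The weights are therefore proportional to $n(Q')$, which proves the formula. Uniqueness holds because marks determine elements. The formula shows that $\pi(YX)=Y\pi(X)$ whenever the marks of $Y$ are constant on $\F$-conjugacy classes.

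The elements $\beta_P$ for $P\leq S$ span $A(\F)_{(p)}$ because $\pi$ is onto. For $\ph\in\F(P,S)$, left stability gives
\[\beta_{\ph P}=q(\ph^!\circ\omega_\F)=q(\tr_P^S\circ\omega_\F)=\beta_P.\]
Thus $\beta_P=\beta_{P^*}$, and this is $0$ if $W_SP^*$ is infinite. If $W_SP^*$ is finite, the formula gives $\Phi_P(\beta_{P^*})>0$, since all its terms are non-negative and the term for $P^*$ is positive. It also gives $\Phi_Q(\beta_P)=0$ unless $Q$ is $\F$-conjugate to a subgroup of $P$. Evaluating a linear relation at a subgroup of maximal order that occurs in it proves linear independence.
\end{proof}

\thmRing*
\begin{proof}[Proof of Theorem \ref{thmC}]
If $X$ is right stable, so is $qX$, and hence $q$ takes values in $A(\F)_{(p)}$. It is injective by \eqref{eqProportional}, and $q(\omega_\F)=[S/S]$. For $X,Y\in A^{\mathrm{char}}(\F)_{(p)}$ we have $(X\circ Y)_Q=X(Y_Q)=(\deg Y_Q)X_Q$, so $q$ is multiplicative.

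Let $Y\in A(\F)_{(p)}$. By \eqref{eqIota}, the element $X:=\omega_\F\circ\iota(Y)$ has marks $X_Q=\Phi_Q(Y)(\omega_\F)_Q$. So it is $\F$-generated and right stable, and $qX=Y$. It is left stable because $\omega_\F$ is.
\end{proof}

\section{On saturation and Frobenius reciprocity}\label{secSaturation}
Let $X\in A(S,S)_{(p)}$. The injective homomorphisms $\ph\colon P\to S$ with $X\circ\ph=X\circ\incl_P$ include the conjugations, and are closed under composition, restriction and inverses. They define the \emph{stabilizer fusion system} $\F_X$.

\begin{prop}\label{propSaturated}
Let $\F$ be any fusion system over $S$, and let $X$ be right characteristic for $\F$. Then $\F=\F_X$, and $\F$ is saturated.
\end{prop}
\begin{proof}
By Corollary \ref{corCongruences}, every $\deg X_Q$ is a unit. Clearly $\F\subseteq\F_X$. If $\ph\in\F_X(P,S)$, then $X_{\ph P}\circ\ph=X_P\neq0$. Comparing supports gives $\psi\ph=\psi'$ for some $\psi\in\F(\ph P,S)$ and $\psi'\in\F(P,S)$, so $\ph$ lies in $\F$. Thus $\F=\F_X$.

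Let $\ph$ be as in Definition \ref{dfnSaturated}(ii). It is injective, and the element $X\circ\ph-X\circ\incl_P$ of $A(P,S)_{(p)}$ has mark $0$ at every finite subgroup. By Lemma \ref{lemDetect} it is zero, so $\ph$ lies in $\F_X=\F$.

It remains to check Definition \ref{dfnSaturated}(i). Put $a(Q):=\gen{X_Q,\incl_Q}$. Right stability gives $X_Q=X_{\psi Q}\circ\psi$, and hence
\begin{equation}\label{eqA}
\gen{X_Q,\psi}=a(\psi Q)\qquad\text{for }\psi\in\F(Q,S).
\end{equation}
As $\deg X_Q$ is a unit, there is $R\in[Q]_\F$ such that the coefficients of the classes $[\psi]\in\Rep_\F(Q,S)$ with $\psi Q\in[R]_S$ add up to a unit. These classes correspond to the cosets of $\Aut_S(R)$ in $\Aut_\F(R)$, and each has coefficient $a(R)$. Since $X_Q$ has finite support, the number of cosets is finite. Both this number and $a(R)$ are units. In particular $R$ is fully automized.

Let $\ph\in\F(P,S)$ have image $R$. By \eqref{eqModp} and \eqref{eqA},
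\[\gen{X_{N_\ph}|_P,\ph}\equiv a(R)\not\equiv0\pmod p.\]
So some $\psi\in\F(N_\ph,S)$ has $[\psi|_P]=[\ph]$. After composing with a conjugation, $\psi$ extends $\ph$. Hence $R$ is receptive.
\end{proof}

\begin{dfn}
An element $X\in A(S,S)_{(p)}$ is \emph{bifree} if it is a combination of elements $[P,\ph]$ with $\ph$ injective. A bifree element is \emph{symmetric} if
\[\gen{X_Q,\psi}=\bigl(C_SQ:C_S(\psi Q)\bigr)\gen{X_{\psi Q},\psi^{-1}}\]
for all $Q\leq S$ and all injective $\psi\colon Q\to S$ with $\abs{C_S(\psi Q)}\leq\abs{C_SQ}$. Following \cite{RS}, we say that $X$ satisfies \emph{Frobenius reciprocity} if
\[(X\x X)\circ\Delta=(X\x\id)\circ\Delta\circ X,\]
where $\Delta\colon S\to S\x S$ is the diagonal.
\end{dfn}

For finite $S$, Remark \ref{rmkFinite} shows that symmetry means invariance under exchanging the two actions. Evaluated at $[\alpha]$, Frobenius reciprocity reads
\[X[\alpha]\otimes X[\alpha]=\sum_{[\gamma]}\gen{X[\alpha],\gamma}\,X[\gamma]\otimes[\gamma].\]
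It is therefore equivalent to the condition
\begin{equation}\label{eqFrob}
X[\gamma]=X[\alpha]\quad\text{whenever}\quad\gen{X[\alpha],\gamma}\neq0.
\end{equation}

\begin{lem}\label{lemFrobenius}
Right characteristic elements satisfy Frobenius reciprocity. Conversely, if $X$ is bifree, satisfies Frobenius reciprocity, and $\e(X)$ is a unit, then $X$ is right characteristic for $\F_X$.
\end{lem}
\begin{proof}
The first claim is immediate from \eqref{eqFrob}. For the converse we only need to show that $X$ is $\F_X$-generated. Suppose $\gen{X_Q,\psi}\neq0$. Then $\psi$ is injective, and we must prove that $Z:=X\circ\incl_Q-X\circ\psi\in A(Q,S)_{(p)}$ is zero. By \eqref{eqFrob} we have $Z_Q=0$.

Assume $Z\neq0$. In a bounded family determining $Z$, take $P$ of maximal order with $Z_P\neq0$. Then $P<Q$, and $Z_V=0$ for all $P<V\leq Q$. By Lemma \ref{lemNorm}(i), $Z_P=X_P-X[\psi|_P]$ is a norm with respect to the ambient group $Q$. The distinct elements $X_P$ and $X[\psi|_P]$ have disjoint supports, by \eqref{eqFrob}. So $X_P$ is itself a norm with respect to $Q$, and $\deg X_P\in(N_QP:P)\Zp\subseteq p\Zp$. This contradicts $\deg X_P\equiv\e(X)\pmod p$.
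\end{proof}

\thmSaturation*
\begin{proof}[Proof of Theorem \ref{thmD}]
Part (i) follows from Theorem \ref{thmB} and Proposition \ref{propSaturated}. It also shows that the map in (ii) is injective. The idempotent $\omega_\F$ is bifree of augmentation $1$, and it satisfies Frobenius reciprocity by Lemma \ref{lemFrobenius}. It is symmetric because $m(\psi Q)=(C_SQ:C_S(\psi Q))\,m(Q)$ for $\psi\in\F(Q,S)$ with $\abs{C_S(\psi Q)}\leq\abs{C_SQ}$.

Conversely, let $X$ be an idempotent as in (ii). By Lemma \ref{lemFrobenius} and Proposition \ref{propSaturated}, it is right characteristic for the saturated fusion system $\F:=\F_X$. Symmetry, applied to an $\F$-isomorphism $Q^*\to Q'$, together with \eqref{eqA} gives $a(Q')=m(Q')a(Q^*)$ for all $Q'\in[Q]_\F$. Hence $X_Q=(\deg X_Q)(\omega_\F)_Q$. As in the proof of Theorem \ref{thmB}, idempotence forces $\deg X_Q=1$. So $X=\omega_\F$.
\end{proof}

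\section{The stable transfer}\label{secStable}
All maps in this section are in the stable homotopy category. For finite $p$-groups there is a standard $\Zp$-linear functor $\B$ from the $p$-local category of left-free bisets to $p$-complete spectra. It sends $[P,\ph]$ to the transfer $\B G\to\B P$ followed by the map induced by $\ph$, and it takes products to smash products; see \cite{LMM} and \cite[\S2]{Ra1}. By Remark \ref{rmkFinite} it is defined on our modules $A(G,H)_{(p)}$ for finite $G$ and $H$.

\begin{prop}\label{propRealization}
The functor $\B$ extends to a $\Zp$-linear functor $A(G,H)_{(p)}\to[\B G,\B H]$ on all discrete $p$-toral groups. It sends homomorphisms to the maps they induce, and products to smash products.
\end{prop}
\begin{proof}
Write $G$ and $H$ as increasing unions of finite subgroups $G_i$ and $H_j$, for $i,j\geq1$. We first show that
\begin{equation}\label{eqLimit}
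[\B G,\B H]\cong\lim_i\,[\B G_i,\B H].
\end{equation}
By the spectral sequence of the extension $H_0\to H\to H/H_0$, the mod $p$ homology of $BH$ is finite in each degree. So the homotopy groups of the connective $p$-complete spectrum $E=\B H$ are finitely generated $\Z_p$-modules. The same then holds for $E^n(Y)$ when $Y$ is a finite complex. Since $\lim^1$ vanishes on towers of such modules, $E^0$ of a countable CW complex is the limit of $E^0$ of its finite subcomplexes. In the bar construction every finite subcomplex of $BG$ lies in some $BG_i$, and \eqref{eqLimit} follows.

For finite $G$, Proposition \ref{propImage}(ii) gives $A(G,H)_{(p)}=\operatorname{colim}_jA(G,H_j)_{(p)}$, and this defines $\B$ on $A(G,H)_{(p)}$. For general $G$, let $\B X$ correspond under \eqref{eqLimit} to the compatible maps $\B(X\circ\incl_{G_i})$. Any two exhaustions by finite subgroups are cofinal in each other, so no choices are involved. Homomorphisms are sent to the maps they induce.

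Let $X\in A(G,H)_{(p)}$ and $Y\in A(H,K)_{(p)}$. Given $i$, we can write $X\circ\incl_{G_i}=\incl_{H_j}\circ X'$ and $Y\circ\incl_{H_j}=\incl_L\circ Y'$ for some $j$, some finite $L\leq K$, and morphisms $X'$ and $Y'$ between finite groups. Both $\B Y\circ\B X$ and $\B(Y\circ X)$ restrict on $\B G_i$ to $\B\incl_L\circ\B(Y'\circ X')$. So they agree by \eqref{eqLimit}. The statement about products follows in the same way, by restricting to products of finite subgroups.
\end{proof}

A saturated fusion system $\F$ over $S$ has a centric linking system $\mathcal L$, unique up to isomorphism \cite{LL}, and $B\F:=\abs{\mathcal L}^\wedge_p$. We need two facts about the canonical map $\theta\colon BS\to B\F$. First, $\theta\circ B\ph\simeq\theta|_{BP}$ for all $\ph\in\F(P,S)$, by \cite[Theorem 6.3]{BLO2}. Second, by Gonzalez \cite[Theorem 2]{Go}, $\theta$ induces an isomorphism
\begin{equation}\label{eqGonzalez}
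H^*(B\F;\mathbb F_p)\cong\lim_{P\in\F}H^*(BP;\mathbb F_p).
\end{equation}
For any cohomology theory $E$ we identify $\lim_{P\in\F}E^*(BP)$ with the group of \emph{stable elements}, the $z\in E^*(BS)$ with $\ph^*z=z|_{BP}$ for all $\ph\in\F(P,S)$.

\begin{lem}\label{lemStableElements}
Put $e:=\B\omega_\F$. For every $p$-complete spectrum $E$, the idempotent $e^*$ of $E^*(BS)$ has image $\lim_{P\in\F}E^*(BP)$.
\end{lem}
\begin{proof}
The image consists of stable elements because $\omega_\F$ is right stable. Write $\omega_\F=\sum_ic_i\,\ph_i\circ\tr_{P_i}^S$ with $\ph_i\in\F(P_i,S)$. If $z$ is stable, we may replace each $\ph_i$ by the inclusion when computing $z\circ e$. This replaces $\omega_\F$ by $\iota(q\omega_\F)=\iota([S/S])=\id$, so $z\circ e=z$.
\end{proof}

\thmStable*
\begin{proof}[Proof of Theorem \ref{thmE}]
Idempotents split in the stable homotopy category. So $e=s\circ r$ for maps $r\colon\B S\to M$ and $s\colon M\to\B S$ with $r\circ s=\id$. As a retract of $\B S$, the spectrum $M$ is connective and $p$-complete. By Lemma \ref{lemStableElements}, $s^*$ maps the stable elements of $H^*(BS;\mathbb F_p)$ isomorphically onto $H^*(M;\mathbb F_p)$. By \eqref{eqGonzalez}, $f\circ s$ is therefore a mod $p$ cohomology isomorphism between connective $p$-complete spectra, and hence an equivalence.

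Put $t:=s\circ(f\circ s)^{-1}$, so that $f\circ t=\id$. The map $f$ is itself a stable element for the spectrum $E=\B\F$, so $f=f\circ e=f\circ s\circ r$. It follows that $t\circ f=s\circ r=e$. This equation determines $t$, because $f$ is a split epimorphism. For any $p$-complete $E$, the map $f^*$ is now injective with the same image as $e^*$, and Lemma \ref{lemStableElements} identifies this image.

By Lemma \ref{lemFrobenius} and Proposition \ref{propRealization},
\[(e\wedge e)\circ\Delta_{\B S}=(e\wedge\id)\circ\Delta_{\B S}\circ e.\]
Compose with $f\wedge\id$ on the left and with $t$ on the right. Since $f\circ e=f$ and $e\circ t=t$, the right hand side becomes $(f\wedge\id)\circ\Delta_{\B S}\circ t$. Since $f$ comes from a map of spaces, the left hand side becomes
\[(\id\wedge t)\circ(f\wedge f)\circ\Delta_{\B S}\circ t=(\id\wedge t)\circ\Delta_{\B\F}\circ f\circ t=(\id\wedge t)\circ\Delta_{\B\F}.\qedhere\]
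\end{proof}

\end{document}
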